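\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the exact area rate of perturbed Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff and Ch\'eritat, and then Qiao and Qu, showed that for certain perturbations of a Brjuno rotation number the new quadratic Siegel disk asymptotically fills at least half of every open subset of the old one. We compute the asymptotic density exactly, for all Brjuno perturbations. It equals $2^{-N}$, where $N$ is an explicit count read from the continued fraction. As a consequence, we classify the limit densities, show that the constant $1/2$ is attained, and find a sharp condition on the tails for it to persist. The proof is based on the sector renormalization bounds of Dudko--Lyubich and Lim.
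\end{abstract}
\maketitle

\section{Introduction}
Consider
$$P_\alpha(z)=e^{2\pi i\alpha}z+z^2,\qquad \alpha=[0;a_1,a_2,\cdots],$$
and denote the approximants of $\alpha$ by $p_n/q_n$. We fix a Brjuno number $\alpha$, so that $P_\alpha$ has a Siegel disk $\Delta_\alpha$ around $0$ (see \cite{Y95}). Write $\D_r=\{|z|<r\}$ and $\D=\D_1$. Choose a conformal isomorphism $\phi_\alpha:\D\to\Delta_\alpha$ fixing $0$ and put
$$\ell(z):=-\log|\phi_\alpha^{-1}(z)|.$$
For Brjuno numbers $\alpha_n\to\alpha$, let $\Delta_n'\subset\Delta_{\alpha_n}$ be the Siegel disk of $P_{\alpha_n}$ restricted to $\Delta_\alpha$. Set $\dens_U(X):=\area(U\cap X)/\area(U)$. The following result is known.

\begin{theorem}[\cite{BC}, \cite{QQ}]\label{T0}
Let $\theta\in(0,1)$ be a Brjuno number, let $A_n$ be positive integers and let $\alpha_n=[0;a_1,\cdots,a_n,A_n+\theta]$. Then every nonempty open set $U\subset\Delta_\alpha$ satisfies
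\begin{equation}\label{half}
\liminf_{n\to\infty}\dens_U(\Delta_n')\geq\frac12.
\end{equation}
\end{theorem}

Buff and Ch\'eritat proved this under a growth condition on $A_n$, as one of three steps towards Julia sets of positive area. Qiao and Qu removed that condition. The other two steps were extended in \cite{QQZ} and \cite{Qu}, and \cite{QQ2} gives arithmetic conditions for positive area. Apart from the inner region where the density tends to $1$ by \cite{ABC}, Theorem \ref{T0} is the best result on this density that we know. It gives no upper bound, and it requires a fixed tail $\theta$. In the present paper we determine the density for every perturbation.

For $0<x<1$ set $L(x):=\log(1/x)$ and
$$h_x(t):=\begin{cases}e^t,&t<L(x),\\ (t-L(x)+1)/x,&t\geq L(x).\end{cases}$$
For an irrational $\tau\in(0,1)$ and $t\geq0$, let $x_0=\tau$, $t_0=t$, $x_{k+1}=\{1/x_k\}$ and $t_{k+1}=h_{x_k}(t_k)$. Define
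$$N(\tau,t):=\#\{k\geq0:t_k<L(x_k)\},\qquad B(\tau):=\sum_{k\geq0}x_0\cdots x_{k-1}L(x_k).$$
Thus $B$ is the Brjuno function, and $N$ counts the exponential steps. We will prove

\begin{theorem}\label{T1}
Let $\tau_n\in(0,1)$ be arbitrary Brjuno numbers, and put
$$\alpha_n=[0;a_1,\cdots,a_{n-1},a_n+\tau_n],\qquad Q_n=q_n+q_{n-1}\tau_n.$$
Then for every measurable set $U\subset\Delta_\alpha$ of positive area,
$$\dens_U(\Delta_n')=\frac1{\area(U)}\int_U2^{-N(\tau_n,\,Q_n\ell(z))}\,{\rm d}A(z)+o(1)\quad\text{as }n\to\infty.$$
The same formula holds for $\dens_U(\Delta_{\alpha_n})$.
\end{theorem}

Every Brjuno number close to $\alpha$ has this form with $n$ large, so all Brjuno perturbations are covered.

\begin{corollary}\label{C1}
As $\beta\to\alpha$ through Brjuno numbers, the weak-$*$ limit points of $\one_{\Delta_\beta}$ in $L^\infty(\Delta_\alpha)$ are exactly the functions $2^{-\mathcal N\circ\ell}$, where $\mathcal N:(0,\infty)\to\{0,1,2,\cdots,\infty\}$ is non-increasing.
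\end{corollary}

\begin{corollary}\label{C2}
Let $\alpha_n=[0;a_1,\cdots,a_n,A_n+\theta_n]$ with Brjuno numbers $\theta_n\in(0,1)$.
\begin{itemize}
\item[(1)] If $\theta_n=\theta$ is fixed and $A_n^{1/q_n}\to A\in[1,\infty]$, then
$$\lim_{n\to\infty}\dens_U(\Delta_n')=\frac12+\frac12\dens_U(\phi_\alpha(\D_{1/A})).$$
\item[(2)] If $\liminf A_n^{1/q_n}>1$, then \eqref{half} holds for all nonempty open $U\subset\Delta_\alpha$ if and only if $\limsup B(\theta_n)^{1/q_n}\leq1$. When this condition fails, the lower limit in \eqref{half} is at most $1/4$ for some such $U$.
\end{itemize}
\end{corollary}

For example, take $A_n=3^{q_n}$ and $\theta_n=[0;\lceil\exp(2^{q_n})\rceil,1,1,\cdots]$. The limit density is then $1$, $1/2$ and $1/4$ on the regions where $|\phi_\alpha^{-1}|$ lies in $(0,\frac13)$, $(\frac13,\frac12)$ and $(\frac12,1)$, respectively.

Several ideas used here are due to others. The loss of one half at a near-parabolic level was discovered in \cite{BC}. The maps $h_x$ come from Yoccoz's description of the Herman condition \cite{Y02}. Cheraghi \cite{Ch19,Ch23} showed that maps of this kind model the changes of coordinates in near-parabolic renormalization. The closest recent work is that of Lim \cite{Lim}, who finds a definite hole at each near-parabolic level and deduces that the postcritical set has zero area. Our contribution is to measure the loss exactly at every level and to sum the errors over all levels.

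Our results depend on the renormalization theory in the recent preprints \cite{DL1,DL2,DLL,Lim}. What we take from them is collected in Theorem \ref{tower}.

\section{Applying sector renormalization to perturbed Siegel disks}
Here we reduce Theorem \ref{T1} to Proposition \ref{P}, an estimate for a single rotation number, and then derive the corollaries. The constants $c,C>0$ and those in $O(\cdot)$ are universal and may change from line to line.

Each $h_x$ is increasing, so $N(\tau,t)$ is non-increasing in $t$. If $t_j\geq L(x_j)$ for all $j<k$, then
\begin{equation}\label{affine}
x_0\cdots x_{k-1}t_k=t-\sum_{j<k}x_0\cdots x_{j-1}(L(x_j)-1).
\end{equation}
Since $x_jx_{j+1}<1/2$, we have $\sum_jx_0\cdots x_{j-1}\leq4$. Hence
\begin{equation}\label{NB}
t\geq B(\tau)\ \Longrightarrow\ N(\tau,t)=0\ \Longrightarrow\ t\geq B(\tau)-4.
\end{equation}

Let $\beta\in(0,1)$ be a Brjuno number with Gauss iterates $x_k$. Define $\omega_m\in(-\frac12,\frac12)$ by $\omega_0\equiv\beta$ and $\omega_{m+1}\equiv-1/\omega_m$ modulo $1$. Put $k_0=0$. If $x_{k_m}<1/2$, put $k_{m+1}=k_m+1$; then $|\omega_m|=x_{k_m}$. Otherwise put $k_{m+1}=k_m+2$; then $|\omega_m|=1-x_{k_m}=x_{k_m}x_{k_m+1}$. Write
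$$b_m:=|\omega_0\cdots\omega_{m-1}|=x_0\cdots x_{k_m-1},\quad B_m:=B(x_{k_m}),\quad G_m(t):=2^{-N(x_{k_m},t)}.$$
Then $b_m(1+B_m)\to0$ and
\begin{equation}\label{Brec}
B_m=L(|\omega_m|)+|\omega_m|B_{m+1}+O(1).
\end{equation}

\begin{theorem}[Dudko--Lyubich, Lim]\label{tower}
There is a universal $\rho>0$ with the following property. For each Brjuno number $\beta$ there are holomorphic maps $f_0=P_\beta,f_1,\cdots$ with Siegel disks $Z_m$ around $0$, sectors $S_m$ and gluing maps $\psi_m$ such that:
\begin{itemize}
\item[(R1)] $f_m'(0)=e^{2\pi i\omega_m}$, and $f_m$ is defined and injective on $\D_\rho\cup Z_m$.
\item[(R2)] $S_m$ has vertex $0$ and sides $\gamma_m$, $f_m(\gamma_m)$. The map $\psi_m$ glues the sides by $f_m$ and sends the resulting surface conformally onto $\D$, with $\psi_m(0)=0$. The sides are sent to a simple arc, the slit. The first return map to $S_m$ has return times $\lfloor1/|\omega_m|\rfloor$ and $\lfloor1/|\omega_m|\rfloor+1$, and it projects to $f_{m+1}$. Moreover $\psi_m^{-1}(Z_{m+1})=Z_m\cap S_m$. On this set $\psi_m$ is a branch of $z^{1/|\omega_m|}$ in linearizing coordinates on the unit disk.
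\item[(R3)] The conformal radius of $Z_m$ is $e^{-B_m+O(1)}$.
\item[(R4)] For each $\delta>0$ there is $C(\delta)$, independent of $\beta$ and $m$, as follows. If $\psi_m(z)\in(\D_\rho\cup Z_{m+1})\setminus\D_\delta$, then $|z|\geq1/C(\delta)$. A continuous argument on the slit disk has oscillation at most $C(\delta)$ on $\{\delta\leq|z|\leq\rho\}$.
\item[(R5)] For fixed $m$, the maps $f_m$ and $\psi_m$ depend continuously on $\beta$, in the sense of locally uniform convergence on $Z_m$ and on the interior of $S_m$, respectively.
\end{itemize}
\end{theorem}

The construction, its continuity and its precompactness are due to \cite{DL1,DL2}; see \cite[Theorem 4.14 and the discussion after it]{DLL} and \cite[Section 2]{Lim}. Item (R3) is \cite[Theorem 4.6]{Lim}, since the usual versions of the Brjuno sum differ by $O(1)$. Item (R4) and the uniformity of $\rho$ are the form in which we use precompactness. For one tower in the compact closure, (R4) holds because the gluing map is continuous at the vertex and the slit is an arc. Continuous dependence makes the constants uniform.

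Define $\ell_m$ on $Z_m$ as $\ell$ was defined on $\Delta_\alpha$. By (R2), $\ell_{m+1}\circ\psi_m=\ell_m/|\omega_m|$. By (R3) and Koebe's theorem,
\begin{equation}\label{core}
z\in Z_m\ \text{ and }\ \ell_m(z)=\log(1/|z|)-B_m+O(1)\quad\text{if }|z|\leq e^{-B_m-C}.
\end{equation}
For $s\geq0$, let $Z_m[s]$ be the set of points of $Z_m$ whose orbit lies in $\{|z|\leq e^{-s}\}$. By the maximum principle it has the form $\{\ell_m\geq{\rm const}\}$. By \eqref{core} it contains the disk of radius $e^{-\max(s,B_m)-C}$. For a measurable set $Y$, let $d_Y(t)$ be the proportion of the circle $|z|=e^{-t}$ that lies in $Y$.

\begin{proposition}\label{P}
There is a universal constant $D$ such that for all Brjuno numbers $\beta$, all $m\geq0$, $s\geq0$, $T\geq1$ and all intervals $I\subset[0,T]$,
$$\int_Id_{Z_m}\leq\int_IG_m+D\sqrt T,\qquad\int_Id_{Z_m[s]}\geq\int_{I\cap[s,\infty)}G_m-D\sqrt T.$$
\end{proposition}

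We prove this in Section \ref{S3}. For now we assume it and deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{T1}]
Objects attached to $\alpha_n$ carry a second index $n$, and those without it belong to $\alpha$. Put $F_n(s):=2^{-N(\tau_n,Q_ns)}$. These functions are monotone. By compactness we may assume that $F_n\to F$ almost everywhere, and that $\one_{\Delta_n'}$ and $\one_{\Delta_{\alpha_n}}$ converge weak-$*$ on $\Delta_\alpha$. We must show that both limits equal $F\circ\ell$. Further subsequences are taken without comment.

\emph{Step 1: limits are radial.} Suppose that $f_{m,n}(Y_n)\subset Y_n$ and that $\one_{Y_n}\to u$ weak-$*$ on $Z_m$. By (R5), $u\leq u\circ f_m$. In the linearizing coordinate $f_m$ is an irrational rotation, which preserves area. So equality holds, and $u$ is a function of $\ell_m$. In particular the two limits above are $V^-\circ\ell$ and $V^+\circ\ell$, with $V^-\leq V^+$.

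Given numbers $c_n\geq0$, set $Y_{m,n}:=\{z\in Z_{m,n}:b_{m,n}\ell_{m,n}(z)\geq c_n\}$. These sets are invariant and correspond under the gluing maps. Every invariant circle in $Z_m$ meets the interior of $S_m$. Hence, by (R5), there is one function $V$ such that $\one_{Y_{m,n}}\to V(b_m\ell_m)$ on $Z_m$ for all $m$.

Fix $0<s_1<s_2$ and take $m$ large. In logarithmic coordinates, the linearizing map of $Z_m$ has derivative $1+O(e^{B_m-t})$ on $|z|=e^{-t}$, for $t\geq B_m+C$. Together with \eqref{core}, this gives
\begin{equation}\label{lim1}
\lim_{n\to\infty}b_m\int_{s_1/b_m}^{s_2/b_m}d_{Y_{m,n}}=\int_{s_1}^{s_2}V+O(b_m(1+B_m)).
\end{equation}

\emph{Step 2: changing the starting level.} Since $\alpha$ is a Brjuno number,
$$\varepsilon_m:=\sum_{k\geq k_m}\frac{1+\log(1+a_{k+1})}{q_k}\to0.$$
The Gauss iterates of $\alpha_n$ satisfy $x_n=\tau_n$ and $x_0\cdots x_{n-1}=1/Q_n$. For $k<n$ they satisfy $x_0\cdots x_{k-1}\leq1/q_k$ and $L(x_k)\leq\log(1+a_{k+1})$. Let $s>\varepsilon_m$, and start the recursion at index $k_m$ with the value $s/b_{m,n}$. By \eqref{affine}, no exponential step occurs before index $n$, and the value at index $n$ is $Q_ns'$ with $|s'-s|\leq\varepsilon_m$. Thus $G_{m,n}(s/b_{m,n})=F_n(s')$. By monotonicity,
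\begin{equation}\label{lim2}
\limsup_{n\to\infty}\Big|b_m\int_{s_1/b_m}^{s_2/b_m}G_{m,n}-\int_{s_1}^{s_2}F\Big|\leq2\varepsilon_m.
\end{equation}

\emph{Step 3: the upper bound.} Take $c_n=0$, so that $V=V^+$. Apply Proposition \ref{P} with $T=s_2/b_m$. After multiplication by $b_m$, its error is $D\sqrt{b_ms_2}$. Letting $m\to\infty$ in \eqref{lim1} and \eqref{lim2}, we get $\int_{s_1}^{s_2}V^+\leq\int_{s_1}^{s_2}F$.

\emph{Step 4: the lower bound.} Fix a large $m$ and choose $c_n$ so that $Y_{m,n}=Z_{m,n}[s_1/b_m]$. We claim that $Y_{0,n}\subset\{\ell>s_1/2\}$ for large $n$.

Otherwise, since $Y_{0,n}$ is connected and contains $0$, these sets accumulate at a point of the circle $\{\ell=s_1/2\}$. By invariance they accumulate on the whole circle. Applying (R5) level by level, the sets $Y_{m,n}$ accumulate on $\{\ell_m=s_1/(2b_m)\}$. By \eqref{core} this curve lies in $\{|z|>e^{-s_1/b_m}\}$, a contradiction.

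The claim shows that the interior of $Y_{0,n}$ lies in $\Delta_n'$, so $V\leq V^-$. The second inequality of Proposition \ref{P}, with \eqref{lim1} and \eqref{lim2}, now gives $\int_{s_1}^{s_2}V^-\geq\int_{s_1}^{s_2}F$ as $m\to\infty$. Since $s_1,s_2$ are arbitrary, $V^-=V^+=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1} and Helly's selection theorem, every limit point has the stated form. The set of limit points is closed. So for the converse it suffices to realize $\mathcal N(s)=\#\{j:s<\sigma_j\}$, where $\infty>\sigma_1\geq\cdots\geq\sigma_K>0$.

Let $E^j$ be the $j$-th iterate of $\exp$, and take
$$\tau_n=[0;\lceil E^1(\sigma_1q_n)\rceil,\cdots,\lceil E^K(\sigma_Kq_n)\rceil,1,1,\cdots].$$
Then $Q_n\sim q_n$. For $j<K$ we have $L(x_j)=E^j(\sigma_{j+1}q_n)+o(1)$ and $x_jL(x_{j+1})\leq2$. Hence $B(x_j)=L(x_j)+O(1)$ for $j<K$, and $B(x_K)=O(1)$.

Put $\sigma_0=\infty$ and $\sigma_{K+1}=0$. If $\sigma_{j+1}<s<\sigma_j$ and $n$ is large, the first $j$ steps are exponential and $t_j=E^j(Q_ns)\geq B(x_j)$. By \eqref{NB}, $N(\tau_n,Q_ns)=j$.
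\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Here $\tau_n=1/(A_n+\theta_n)$ and $t_0=Q_ns$. By Theorem \ref{T1} and dominated convergence, it suffices to evaluate $N=N(\tau_n,Q_ns)$ for fixed $s$ and large $n$. We use \eqref{NB} in each case.

(1) If $s>\log A$, then $t_0\geq\log(A_n+\theta)+\tau_nB(\theta)=B(\tau_n)$, so $N=0$. If $s<\log A$, then $Q_n\sim q_n$, the first step is exponential and $t_1\geq B(\theta)$. So $N=1$.

(2) We always have $t_1\geq\min(e^{sq_n},A_n)$. If $\limsup B(\theta_n)^{1/q_n}\leq1$, this gives $t_1\geq B(\theta_n)$, so $N\leq1$. Otherwise there is $\sigma>0$ such that $A_n$ and $B(\theta_n)$ both exceed $e^{2\sigma q_n}$ along a subsequence. For $s<\sigma$ the first step is then exponential and $t_1<B(\theta_n)-4$. So $N\geq2$, and we take $U=\{\ell<\sigma\}$.
\end{proof}

\section{The proof of Proposition \ref{P}}\label{S3}
The proof has five parts. The first three describe one change of coordinates, the fourth transfers densities through it, and the fifth iterates this transfer.

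Until the last part we fix $m$. We write $f,Z,S,\psi$ for the objects of level $m$, and $f_+,Z_+$ for those of level $m+1$. Reflecting both planes if necessary, we assume that $x:=\omega_m>0$. Put $L=L(x)$ and $\lambda=e^{2\pi ix}$. For $Y\subset\mathbb C$ let $\widetilde Y:=\{w:e^{iw}\in Y\}$. We call $y=\Im w$ the height of $w$.

\subsection{Extending the inverse of the gluing map}
Let $\Sigma$ be a lift of the slit disk under $w\mapsto e^{iw}$, together with its left side. The translates $\Sigma+2\pi j$ partition the upper half-plane. The index $j(w)$ is defined by $w\in\Sigma+2\pi j(w)$. On $\Sigma$ put $\chi(w):=\psi^{-1}(e^{iw})$.

By (R1) and Koebe's theorem, there is a universal $y_0>\log(1/\rho)$ such that on $\{y\geq y_0\}$ the map $f_+$ has a univalent lift $H$, commuting with $w\mapsto w+2\pi$, with
\begin{equation}\label{H}
|H^{\pm1}(w)-w\pm2\pi/x|\leq Ce^{-y}\leq1/10.
\end{equation}
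In these coordinates (R2) reads as follows. For $w\in\Sigma$ with $y\geq y_0$, the return time of $\chi(w)$ is $\nu(w)=-j(H(w))$, and the return point is $\chi(H(w)+2\pi\nu(w))$. Indeed, $\nu(w)+j(H(w))$ does not change when $H(w)$ crosses a lift of the slit, and it vanishes high up, where $\psi$ is a power map. In particular, $H$ lowers the index by at least $2$.

By (R4) we can choose $\Sigma$ so that, for a universal function $K$,
\begin{equation}\label{index}
|2\pi j(w)-\Re w|\leq K(Y)\quad\text{whenever }y_0\leq\Im w\leq Y.
\end{equation}

On the set $\Omega:=\{w:y\geq y_0,\ j(H(w))<0\leq j(w)\}$ define
$$\chi(w):=f^{j(w)}\big(\chi(w-2\pi j(w))\big).$$
These are the points visited before the first return. Then extend $\chi$ by $\chi\circ H=\chi$ to every point whose forward or backward $H$-orbit reaches $\Omega$ while staying above height $y_0$. The description of the return map shows that the formulas match along the boundaries. So $\chi$ is holomorphic, omits $0$, and satisfies $\chi(w+2\pi)=f(\chi(w))$.

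For $w\in\Omega$, the point $\chi(w)$ determines the time and place of its next visit to $S$. These determine $H(w)$, so $\chi$ is injective on $\Omega$. Thus $\chi(w)=\chi(w')$ only if $w$ and $w'$ lie on one $H$-orbit. Also, by (R1) and (R2),
\begin{equation}\label{ZZ}
\chi(w)\in Z\iff w\in\widetilde Z_+.
\end{equation}

\begin{lemma}\label{L1}
For some universal $y_1$, the map $\chi$ is defined on
$$\mathcal D:=\{w:y>y_1,\ |\Re w|<20(y+1/x)\}.$$
There $\chi=e^{i\widetilde\chi}$, where $\widetilde\chi$ is univalent and $\widetilde\chi\circ H=\widetilde\chi-2\pi$.
\end{lemma}
\begin{proof}
Let $K=K(y_0+1)$ and let $w\in\mathcal D$ with $j(w)\geq0$. Iterate $H$ for as long as the index stays non-negative. After $O(y+K)$ steps the real part is less than $-K$. By \eqref{H}, these steps change the height by less than $1$ if $y_1$ is large.

From then on the orbit cannot enter the band $\{y_0\leq\Im w\leq y_0+1\}$, because by \eqref{index} its index there would be negative. By \eqref{H} it cannot jump over this band either. Since the index decreases at each step, the orbit reaches $\Omega$. If $j(w)<0$, we argue in the same way with $H^{-1}$.

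This argument also applies to a fixed enlargement of $\mathcal D$, on which we choose the logarithm $\widetilde\chi$. The relation $\widetilde\chi\circ H=\widetilde\chi-2\pi$ holds high up by (R2), and hence everywhere. By \eqref{H}, an orbit segment joining two points of $\mathcal D$ stays within distance $1$ of $\mathcal D$. So $\widetilde\chi$ takes different values at its two ends, which proves univalence.
\end{proof}

\subsection{The rotation range}
The next lemma is a version, on $\mathcal D$, of the key distortion lemma of \cite{Lim}.

\begin{lemma}\label{L2}
There are a universal $C_1\geq2$ and a number $\kappa_0$ with $\Im\kappa_0=L+O(1)$ such that, for $xy\geq C_1$ and $|\Re w|\leq5y$,
$$\widetilde\chi'(w)=x\Big(1+O\Big(\frac1{xy}\Big)\Big),\qquad\widetilde\chi(w)=xw+\kappa_0+O(1).$$
\end{lemma}
\begin{proof}
Apply Koebe's theorem on the disk of center $w$ and radius $y/2$. It gives
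$$-2\pi=\widetilde\chi(H(w))-\widetilde\chi(w)=\widetilde\chi'(w)(H(w)-w)\big(1+O(1/(xy))\big),$$
and the first estimate follows from \eqref{H}.

Let $\mu(y)$ be the mean of $\widetilde\chi$ on the segment $[iy-2\pi/x,iy]$. Then
$$\mu'(y)=\frac{ix}{2\pi}\big(\widetilde\chi(iy)-\widetilde\chi(iy-2\pi/x)\big)=ix+O(e^{-y}).$$
Since $|\widetilde\chi'-x|\leq C/y$, the second estimate holds for some $\kappa_0$. For very large $y$, (R2) and \eqref{core} give $\Im\widetilde\chi(w)=x(y-B_{m+1})+B_m+O(1)$. So $\Im\kappa_0=L+O(1)$ by \eqref{Brec}.
\end{proof}

\subsection{The parabolic range}
Write $f(z)=\lambda z+az^2+O(z^3)$. By (R1), $|a|\leq C$. When $a\neq0$ we use the coordinate $\zeta=-2\pi/(az)$, and we put $\Xi:=-2\pi/(a\chi)$.

\begin{lemma}\label{L3}
There are universal $x_*>0$ and $y_2$ such that if $x<x_*$, then $|a|\geq c$ and the following hold for $y\geq y_2$ and $|\Re w|\leq10/x$:
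\begin{itemize}
\item[(a)] $|\Xi(w)|\geq c\min(y,1/x)$;
\item[(b)] $\Xi'(w)=1+O(1/y+x|\Xi(w)|)$ if $y\leq1/x$;
\item[(c)] $\Xi(w)=w+O(\log y+|w|/y+x|w|^2)$ if $|w|\leq1/x$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $w_1\in\Sigma$ of height $2y_1+100$. By (R4), $|w_1|\leq C$ and $|\chi(w_1)|\geq c$. Descend the vertical line through $w_1$ from infinity. As long as $|\chi|\leq\rho/2$, Koebe's theorem gives
$$|\widetilde\chi'(w)|\leq C|\widetilde\chi(w+2\pi)-\widetilde\chi(w)|\leq C(x+|a||\chi|+|\chi|^2).$$
By Lemma \ref{L2}, $|\chi|\leq Cx$ down to height $C_1/x$.

Let $\Lambda$ be a large constant, and suppose that $|a|\leq1/\Lambda$ and $x\leq1/\Lambda^2$. Then $|\widetilde\chi'|\leq Cx$ while $|\chi|\leq\Lambda x$, with $C$ independent of $\Lambda$. The rest of the descent has length at most $C_1/x$, so it multiplies $|\chi|$ by a bounded factor. For large $\Lambda$ we obtain $|\chi(w_1)|\leq Cx$, which is impossible for small $x$. Hence $|a|\geq c$.

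It follows that, for large $|\zeta|$, the map $f$ takes the form
\begin{equation}\label{M}
\zeta\mapsto M(\zeta)+O(1/|\zeta|),\qquad M(\zeta):=\zeta/\lambda+2\pi/\lambda^2.
\end{equation}

(a) On the disk of center $w$ and radius $\frac12\min(y,1/x)$, the map $\chi$ is injective and omits $0$. With $z=\chi(w)$, Koebe's theorem gives
$$|f(z)-z|\leq C|\chi'(w)|\leq C|z|(1/y+x).$$
On the other hand, $|f(z)-z|\geq|z|(c|z|-2\pi x)$ for $|z|\leq\varepsilon$, where $\varepsilon$ is universal. Thus $|z|\leq\varepsilon$ implies $|z|\leq C(1/y+x)$. This last bound is less than $\varepsilon/2$ for suitable $x_*$ and $y_2$. Since $\chi\to0$ as $y\to\infty$, continuity along vertical lines proves (a).

(b) On the same disk, Koebe's theorem gives $\Xi(w+2\pi)-\Xi(w)=2\pi\Xi'(w)(1+O(1/y))$. Compare this with \eqref{M} and use (a).

(c) By (R4), there is $w_2\in\Sigma$ of height $y_2$ with $|w_2|\leq C$ and $|\Xi(w_2)|\leq C$. Follow the broken line from $w_2$ to $iy_2$, then to $iy$, then to $w$. By (b) and Gronwall's inequality, $|\Xi|\leq C|w|$ along it. Integrating (b) gives (c).
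\end{proof}

Lemma \ref{L3} describes the upper half of the $\zeta$-plane. We now show that $Z$ essentially avoids the lower half. From here on $T$ is larger than a universal constant and $W:=\sqrt T$.

\begin{lemma}\label{L4}
Let $x<x_*$. No point of $Z$ satisfies both $e^{W/2}\leq|\zeta|\leq e^{-W/2}/x$ and $\Im\zeta\leq-|\zeta|/T$.
\end{lemma}
\begin{proof}
Suppose that $z$ is such a point; note that $x\leq e^{-W}$. Let $\zeta_j$, $j\in\mathbb Z$, be the coordinates of its orbit in $Z$. Put $\delta:=|\Im\zeta_0|\geq e^{W/2}/T$.

The map $M$ is a rotation of angle $-2\pi x$ about the point $-i/x+O(1)$. For $|j|\leq2/(3x)$ we have
$$M^j(\zeta_0)=\zeta_0+2\pi j+O\big(x(|j|+|\zeta_0|)^2\big),\qquad|M^j(\zeta_0)-\zeta_0|\geq c|j|.$$
The first formula gives $\Im M^j(\zeta_0)\leq-\delta/2$ for $|j|\leq T^2|\zeta_0|$. The two together give $|M^j(\zeta_0)|\geq c(\delta+|j|/T)$.

Since $M$ is an isometry, \eqref{M} and induction on $|j|$ give $|\zeta_j-M^j(\zeta_0)|\leq C|j|/\delta$. For negative $j$ we use (R1), which shows that the local inverse of $f$ is also its inverse in $Z$. As $\delta$ is much larger than $T^3$,
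\begin{equation}\label{orbit}
\begin{aligned}
|\zeta_j|&\geq c(\delta+|j|/T)&&\text{for }|j|\leq2/(3x),\\
\Im\zeta_j&<0&&\text{for }|j|\leq T^2|\zeta_0|.
\end{aligned}
\end{equation}

By Lemma \ref{L3}(c), there is a universal $y_3\geq y_2$ such that
\begin{equation}\label{up}
\Im\Xi(w)>0\ \text{ and }\ |\Xi(w)|\leq2y\quad\text{for }|\Re w|\leq\pi,\ y_3\leq y\leq c/x.
\end{equation}
The point $z$ lies on an orbit segment of length at most $1/x+1$ between consecutive visits to $S$. By \eqref{orbit}, one end of this segment has modulus $O(1/\delta)$. By (R4) and (R1), the images of both ends under $\psi$ are then as close to $0$ as we wish, for large $T$. Hence $z=\chi(w)$ for some $w\in\Omega$ of height greater than $y_3+1$.

Move $w$ along its $H$-orbit until $|\Re w|\leq\pi/x+1$. Moving left makes the index negative, and moving right keeps it non-negative. Since $\pi/x>K(y_3+1)$, \eqref{index} keeps the orbit out of the band $\{y_3\leq\Im w\leq y_3+1\}$ before it arrives. So the new point $w$ has height $y>y_3$, and $\Xi(w)=\zeta_0$. Lemma \ref{L3}(a) gives $y\leq C|\zeta_0|$.

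Choose $j$ with $|\Re w+2\pi j|\leq\pi$. Then $|j|\leq2/(3x)$ and $\zeta_j=\Xi(w+2\pi j)$. By \eqref{up}, $\Im\zeta_j>0$ and $|\zeta_j|\leq C|\zeta_0|$. The first line of \eqref{orbit} now gives $|j|\leq CT|\zeta_0|$, and the second gives $\Im\zeta_j<0$. This is a contradiction.
\end{proof}

\subsection{The area rate through one renormalization}
We first control whole orbits, for every $x\in(0,1/2)$.

\begin{lemma}\label{L5}
There is a universal $C_2$ such that, for $s\geq0$ and $s_+:=h_x(s+C_2)$, the map $\chi$ sends $\widetilde{Z_+[s_+]}\cap\mathcal D$ into $Z[s]$.
\end{lemma}
\begin{proof}
We claim that $|\chi(w)|\leq e^{-s}$ if $y\geq s_+$ and $|\Re w|\leq10/x$. If $xy\geq C_1$, this follows from Lemma \ref{L2} and the inequality $xh_x(t)+L\geq t+1$. If $xy<C_1$ and $C_2$ is large, then $x<x_*$ and $y\geq e^{s+C_2-C_1}$. In that case the claim follows from Lemma \ref{L3}(a).

The set $\widetilde{Z_+[s_+]}$ lies in $\{y\geq s_+\}$. It is invariant under $H^{\pm1}$ and under $w\mapsto w+2\pi$. So every iterate $f^j(\chi(w))=\chi(w+2\pi j)$ is the value of $\chi$ at a point covered by the claim.
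\end{proof}

For a non-decreasing function $g:[0,\infty)\to[0,1]$, define another such function by
$$\T_xg(t):=\begin{cases}\frac12g(h_x(t)),&t<L(x),\\ g(h_x(t)),&t\geq L(x).\end{cases}$$
We write $g_1\preceq_Dg_2$ if $\int_I(g_1-g_2)\leq D\sqrt T$ for all $T\geq1$ and all intervals $I\subset[0,T]$.

\begin{lemma}\label{L6}
Let $g$ be as above, let $D\geq0$ and put $D'=\frac45D+C$.
\begin{itemize}
\item[(1)] If $d_{Z_+}\preceq_Dg$, then $d_Z\preceq_{D'}\T_xg$.
\item[(2)] If $g\preceq_Dd_{Z_+[s_+]}$, then $\T_xg\preceq_{D'}d_{Z[s]}$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (1) and indicate the changes for (2) at the end. Bounded $T$ is handled by enlarging $C$. After discarding from $I$ a set of length at most $3W$, we are left with at most two intervals, one in $[L+W,T]$ and one in $[W,L-W]$.

\emph{Case $I\subset[L+W,T]$.} Put $J:=h_x(I)\subset[W/x,(T+1)/x]$, so that $\int_I\T_xg=x\int_Jg$. Let $l$ be the largest multiple of $2\pi$ not exceeding $W/x$, and let $R:=[0,l]+iJ$.

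By Lemma \ref{L2}, $\widetilde\chi(R)$ differs from a rectangle of width $xl$, whose heights fill $I$, by a set of area $O(T)$. Also $|\widetilde\chi'|^2=x^2(1+O(1/W))$ on $R$. Both $\widetilde Z$ and $\widetilde Z_+$ are $2\pi$-periodic, so \eqref{ZZ} gives
$$xl\int_Id_Z+O(T)=\area\big(\widetilde Z\cap\widetilde\chi(R)\big)=x^2l\,(1+O(1/W))\int_Jd_{Z_+}.$$
Dividing by $xl\geq W/2$, we obtain
\begin{equation}\label{rot}
\int_I(d_Z-\T_xg)=x\int_J(d_{Z_+}-g)+O(W)\leq D\sqrt{x(T+1)}+CW.
\end{equation}

\emph{Case $I\subset[W,L-W]$.} Now $x\leq e^{-2W}<x_*$. The circle $|z|=e^{-t}$ is the circle $|\zeta|=\kappa e^t$, where $\kappa=2\pi/|a|$ lies between $c$ and $C$. Let $\mathcal A$ be the annulus swept out for $t\in I$, and let $\mathcal A^+$ be its upper half. Then $\int_Id_Z$ is the mass of $Z\cap\mathcal A$ for the measure ${\rm d}A/(2\pi|\zeta|^2)$.

The part of $\mathcal A$ where $|\Im\zeta|\leq|\zeta|/T$ has mass $O(1)$. By Lemma \ref{L4}, $Z$ misses the rest of the lower half. On the region
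$$\{e^{W/2}\leq|w|\leq e^{-W/2}/x,\ y\geq|w|/(2T)\},$$
the map $\Xi$ is injective. By Lemma \ref{L3}, both $\Xi'(w)$ and $\Xi(w)/w$ equal $1+O(e^{-W/3})$ there. So the image of this region covers the rest of the upper half. By \eqref{ZZ},
$$\int_Id_Z=\frac1{2\pi}\int_{\widetilde Z_+\cap\mathcal A^+}\frac{{\rm d}A(w)}{|w|^2}+O(1).$$

On the horizontal line of height $y$, the weight $\one_{\mathcal A^+}/|w|^2$ has total variation $O(\max(y,e^{W/2})^{-2})$. Hence we may replace the periodic function $\one_{\widetilde Z_+}$ by its horizontal mean $d_{Z_+}(y)$, at a cost of $O(1)$. In polar coordinates this gives
\begin{equation}\label{polar}
\int_Id_Z=\frac1{2\pi}\int_0^\pi\int_Id_{Z_+}(\kappa e^t\sin\varphi)\,{\rm d}t\,{\rm d}\varphi+O(1).
\end{equation}

The angles with $\sin\varphi<1/T$ contribute $O(1)$. For any other angle, substitute $y=\kappa e^t\sin\varphi$. It runs over an interval $[y',y'']$ with $y'\geq ce^W/T$. The primitive of $d_{Z_+}-g$ that vanishes at $y'$ is at most $D\sqrt y$. Integration by parts gives
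$$\int_{y'}^{y''}(d_{Z_+}-g)\frac{{\rm d}y}y\leq\frac{3D}{\sqrt{y'}}\leq\frac D{100}.$$
Since $g$ is monotone with values in $[0,1]$,
$$\Big|\int_I\big(g(\kappa e^t\sin\varphi)-g(e^t)\big){\rm d}t\Big|\leq|\log(\kappa\sin\varphi)|,$$
and the right side is integrable in $\varphi$. So \eqref{polar} yields
\begin{equation}\label{par}
\int_Id_Z\leq\frac12\int_Ig(e^t)\,{\rm d}t+\frac D{100}+C=\int_I\T_xg+\frac D{100}+C.
\end{equation}

As $\sqrt x<0.71$, adding \eqref{rot}, \eqref{par} and the discarded length proves (1).

For (2), replace \eqref{ZZ} by the inclusion in Lemma \ref{L5}. The two area computations then become lower bounds for $\int_Id_{Z[s]}$. The same estimates, with the inequalities reversed, finish the proof.
\end{proof}

\subsection{Iterating over all levels}
Let $\T^{(m)}$ be $\T_{x_{k_m}}$ if $k_{m+1}=k_m+1$, and $\T_{x_{k_m}}\T_{x_{k_m+1}}$ otherwise. By the definition of $N$, we have $G_m=\T^{(m)}G_{m+1}$. We claim that for every non-decreasing $g$ with values in $[0,1]$,
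\begin{equation}\label{block}
\int_0^\infty\big|\T^{(m)}g-\T_{|\omega_m|}g\big|\leq C.
\end{equation}

Only the second case needs proof. Write $x=x_{k_m}>1/2$, $x'=x_{k_m+1}$ and $v=xx'=|\omega_m|$, so that $1/x=1+x'$. Since $x'L(x')\leq1$, the number $t^*:=xL(x')+L(x)-1$ equals $L(v)+O(1)$.

For $t\geq1$ the first of the two steps is affine, and the second is exponential exactly when $t<t^*$. The value $h_{x'}(h_x(t))$ is $e^{t+O(1)}$ for $1\leq t<t^*$, and it is $(t-t^*+x)/v$ for $t\geq\max(1,t^*)$. Hence
$$\T_vg(t-C)\leq\T^{(m)}g(t)\leq\T_vg(t+C)\quad\text{for }t\geq C,$$
and \eqref{block} follows by monotonicity.

Now fix $m$, $s$ and an integer $p>m$. Put $s_m=s$ and $s_{j+1}=h_{|\omega_j|}(s_j+C_2)$. Let $g_p^+:=1$, and let $g_p^-$ be the indicator function of $\{t:N(x_{k_p},t)=0\}$. For $j<p$ define $g_j^\pm:=\T^{(j)}g_{j+1}^\pm$. We show by downward induction that, for a universal $D$,
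\begin{equation}\label{ind}
d_{Z_j}\preceq_Dg_j^+,\qquad g_j^-\one_{[s_j,\infty)}\preceq_Dd_{Z_j[s_j]}\qquad(m\leq j\leq p).
\end{equation}

For $j=p$ the first relation is trivial. The second follows from \eqref{NB}, because $Z_p[s_p]$ contains the disk of radius $e^{-\max(s_p,B_p)-C}$.

For the inductive step, apply Lemma \ref{L6} and \eqref{block}, and note that
$$\T_{|\omega_j|}\big(g_{j+1}^-\one_{[s_{j+1},\infty)}\big)=\big(\T_{|\omega_j|}g_{j+1}^-\big)\one_{[s_j+C_2,\infty)}.$$
The constant $D$ is replaced by $\frac45D+C$, which is at most $D$ once $D\geq5C$. This proves \eqref{ind}.

Finally, let $N_p(t)$ be the number of exponential steps among the first $k_p-k_m$ steps of the recursion defining $N(x_{k_m},t)$. Then $g_m^+(t)=2^{-N_p(t)}$. The function $g_m^-(t)$ has the same value if no later step is exponential, and it is $0$ otherwise. As $p\to\infty$, both functions converge pointwise to $G_m$. Dominated convergence in \eqref{ind} gives the two inequalities of Proposition \ref{P}. \qed

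\end{document}
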